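\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\av}[1]{\langle #1\rangle}
\title{Scaling of the Energy Cumulants in the 2D Potts Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The first order transition of the $q$ states Potts model on the square lattice
weakens as $q\to q_c=4$, and its correlation length $\xi$ diverges. The energy
cumulants $f_n$ of a pure phase are believed to grow like $\xi^{3n/2-2}$. This
law, proposed by Bhattacharya, Lacaze and Morel, is the postulate from which
Meunier and Morel fix their droplet model. We prove that the specific heat $f_2$
lies between two constant multiples of $\xi$, and that
$|f_n|\le C_n\,\xi^{3n/2-2}$ at every order. In a box a few correlation lengths
across, each even moment of the bond number has exactly the predicted power of
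$\xi$. These moments grow with their order faster than the droplet formula
allows, however close $q$ is to $4$.
\end{abstract}

\section{Introduction}

A fluid brought along its coexistence line towards the critical point loses its
density jump, while the compressibility of each phase grows without bound.
Scaling theory ties the two effects together. A region one correlation length
across should fluctuate by an amount comparable to the jump, and smaller scales
should add nothing more. The two-dimensional Potts model offers a lattice version
of this situation, in which the number of states $q$ labels the points of the
line. Its thermal transition is of first order for $q>q_c=4$ and continuous at
$q_c$ \cite{baxter,dst,dghmt}.

The correlation length $\xi$ at the transition is known exactly
\cite{xi,dghmt}. So is the latent heat \cite{baxter}, which vanishes like
$\xi^{-1/2}$. The higher energy cumulants $f_n$ of a pure phase are not. From
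large $q$ series, Bhattacharya, Lacaze and Morel \cite{blm} conjectured that
\begin{equation}\label{blm}
|f_n|\propto\xi^{3n/2-2},\qquad n\ge2,\quad q\to4 .
\end{equation}
Longer series \cite{at} and a field theory of the limit \cite{dc} support this.
Meunier and Morel \cite{mm} built a droplet description of the transition on
(\ref{blm}). It reproduces the simulations of \cite{jk} up to the eighth order,
and it predicts an essential singularity of the kind proved at low temperature in
\cite{isakov}. The scaling law itself remained a postulate.

Rigorous work has approached it from two sides. For $q\le4$, Duminil-Copin and
Manolescu \cite{dm} derived the scaling relations, and the exponents have recently
been obtained \cite{exponents}. For $q>4$, D'Alimonte \cite{dal} proved Baxter's
formulas and observed that they are compatible with these exponents. One cannot
pass from $q=4$ to (\ref{blm}) by continuity, because $\xi$ is exponentially large
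in $(q-4)^{-1/2}$. We know of no earlier proof of the exponent at any order
$n\ge2$.

Here we prove (\ref{blm}) up to constants for the specific heat, and as an upper
bound for all $n$. The upper bounds are the hard part. The latent heat measures the
effect of a boundary at infinite distance, whereas $f_n$ collects correlations from
all distances up to $\xi$. We must show that the shorter distances do not dominate.
We do so by comparing the energy with the staggered polarization of the six-vertex
model, which is the probability of a geometric event.

Section 2 recalls the model and states the result. Section 3 gives crossing
estimates up to the scale $\xi$ and the lower bounds. The polarization at shorter
scales is bounded in Section 4. In Section 5 we deduce how strongly a boundary can
influence one bond, and in Section 6 we bound the cumulants. Conclusions are drawn
in Section 7.

\section{The Potts model and the scaling of its cumulants}

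We first fix notation and collect the exact results that we use. We then state the
theorem.

\subsection{The Potts Model}

The partition function is
\begin{equation}
Z=\sum_{\sigma}\exp\Big(\beta\sum_{\langle ij\rangle}\delta_{\sigma_i\sigma_j}\Big)
=\sum_\omega v^{|\omega|}q^{k(\omega)},\qquad v=e^\beta-1 .
\end{equation}
The second sum runs over sets $\omega$ of open bonds, with $k(\omega)$ clusters. It
defines the random-cluster model for real $q$. Let $F$ be the limit of $\log Z$ per
site and put $t=\log(v/\sqrt q)$. The transition is at $t=0$, and duality reads
$F(t)=F(-t)+2t$.

The cumulant $f_n$ is $(-1)^n$ times the $n$th derivative of $F$ in $\beta$ at the
transition. It is taken from the left in the disordered phase and from the right in
the ordered one. If $g_n$ is the $n$th left derivative in $t$, then in either phase
\begin{equation}\label{fg}
f_n=\pm(1+q^{-1/2})^n g_n+O\big(1+|g_2|+\dots+|g_{n-1}|\big),\qquad n\ge2,
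\end{equation}
with the sign $+$ for $n=2$. It is therefore enough to study $g_n$.

We write $\phi^0$ and $\phi^1$ for the free and wired measures at $t=0$, with a
subscript in finite volume. The symbols $\av{\cdot}$, $\Cov$ and $\|\cdot\|_k$ refer
to $\phi^0$ unless stated otherwise. We use freely the FKG inequality, the Markov
property, monotonicity in the boundary condition and finite energy \cite{grimmett}.
The correlation length is defined by
$\phi^0(0\leftrightarrow(m,0))=e^{-m/\xi+o(m)}$. By FKG and reflection, $1/\xi$ is
also the decay rate of $\phi^0(0\leftrightarrow\partial\Lambda_m)$, where
$\Lambda_m=[-m,m]^2$. With $\sqrt q=2\cosh\theta$ one has \cite{xi,dghmt}
\begin{equation}\label{xi}
\xi\asymp e^{\pi^2/2\theta}.
\end{equation}

Throughout, $q$ is close to $4$ and the positive constants $c,C$ do not depend on
$q$. We write $a\asymp b$ for $cb\le a\le Cb$. Roundings to the lattice are ignored,
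and $r_0$ denotes a large constant.

\subsection{The Six-Vertex Picture}

A \emph{site} is a vertex of $\mathbb Z^2$ or of its dual. A \emph{corner} is a pair
made of a vertex and an adjacent dual vertex. We fix a corner $(x,y)$ and an edge
$e$ at this corner, and $B_r$ is the disc of radius $r$ about its midpoint.

A height function $h$ is even on vertices and odd on dual vertices, and changes by
$\pm1$ across each corner. We put $\nu=h(y)-h(x)$, and likewise at other corners. An
edge is a \emph{saddle} if $h$ agrees at its two ends and also at the two ends of its
dual. A saddle has weight $\mathsf c=2\cosh(\theta/2)$ and other edges have weight
$1$. Let $\mathbb E_N$ and $\mathbb P_N$ refer to this model with the flat boundary
condition $h\in\{0,1\}$ outside $B_N$.

Given $h$, define bond configurations $\omega^+$ and $\omega^-$ independently edge
by edge. An edge is open if $h$ differs at the ends of its dual, and closed if $h$
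differs at its own ends. A saddle has a common value $\nu$ at its four corners, and
it is open in $\omega^\pm$ with probability $e^{\pm\nu\theta/2}/\mathsf c$. We use
the Baxter--Kelland--Wu coupling \cite{bkw} in the following form \cite{gp,rs,dal}.
\begin{itemize}
\item[(a)] $\omega^\pm$ is the random-cluster model at $t=0$, except that clusters
touching the boundary have weight $e^{\mp\theta}\sqrt q\in[1,q]$.
\item[(b)] Given $\omega^\pm$, the height is constant on open and dual clusters. It
is $0$ on the open clusters that touch the boundary and $1$ on the dual ones. The
steps from a cluster into one that it immediately surrounds are independent signs of
mean $\pm\tanh\theta$.
\item[(c)] As $N\to\infty$ the joint law converges, to a limit denoted $\mathbb E$.
There $\omega^+$ has law $\phi^1$ and $\omega^-$ has law $\phi^0$, and (b) holds with
the infinite cluster in place of the boundary clusters.
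\end{itemize}
The reflection that exchanges $x$ and $y$, followed by $h\to1-h$, preserves these
laws. It exchanges $\omega^+$ with the dual of $\omega^-$. In particular
\begin{equation}\label{sym}
\mathbb E_N[h(x)+h(y)]=\mathbb E[h(x)+h(y)]=1 .
\end{equation}
The four values of $\nu$ around an edge sum to zero unless it is a saddle. Hence
\begin{equation}\label{pm}
\mathbb E_N[\omega^+_e-\omega^-_e]=\tanh(\theta/2)\cdot\tfrac14
\sum_{\text{corners of }e}\mathbb E_N[\nu].
\end{equation}
Baxter's formulas \cite{baxter}, proved in \cite[Cor.~1.1 and 1.2]{dal}, give the
polarization $P$ and the jump $\Delta$ of the bond density:
\[
P=\mathbb E[\nu]=\prod_{m\ge1}\tanh^2(m\theta),\qquad
\Delta=\phi^1(\omega_e)-\phi^0(\omega_e)=\tanh(\theta/2)\,P .
\]
Since $\prod_m\tanh(m\theta)=\sum_{j\in\mathbb Z}(-1)^je^{-2\theta j^2}$, Poisson
summation gives $P\sim(2\pi/\theta)\,e^{-\pi^2/4\theta}$. Thus
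\begin{equation}\label{jump}
\Delta\asymp\theta P\asymp\xi^{-1/2}.
\end{equation}

\subsection{The Scaling Law near the Critical Point}

The central formula of \cite{mm} is
\begin{equation}\label{drop}
f_n/f_2=(-1)^n\,(f_2/f)^{3n/2-3}\,\Gamma(3n/2-2),
\end{equation}
with $f$ a fitted constant and $f_2\propto\xi$ assumed. Put $\ell=\lceil\xi\rceil$,
and let $X_\Lambda$ be the number of open bonds in a region $\Lambda$.

\begin{theorem}
There is $q_0>4$ such that, for $4<q\le q_0$ and in both phases,
\begin{equation}\label{main}
c\,\xi\le f_2\le C\,\xi,\qquad |f_n|\le C_n\,\xi^{3n/2-2}\quad(n\ge3).
\end{equation}
Moreover, if $k\ge2$ is even and $\Lambda$ is a square of side $k\ell$,
\begin{equation}\label{mom}
(ck^2)^k\,\xi^{3k/2}\le\big\langle(X_\Lambda-\av{X_\Lambda})^k\big\rangle
\le C_k\,\xi^{3k/2}.
\end{equation}
\end{theorem}

In particular $|f_n|/f_2\le C_nf_2^{3n/2-3}$, which is the dependence on $q$ in
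(\ref{drop}). By (\ref{jump}), $f_2\asymp\Delta^2\xi^2$, which is the hyperscaling
relation described in the Introduction.

\section{Crossings up to the Correlation Length. The Lower Bounds}

We show that the model looks critical up to the scale $\xi$ and decouples beyond it.
The lower bounds then follow from a single ordered droplet.

\subsection{Below the Correlation Length}

\begin{lemma}\label{rsw}
Fix $M$. Let $r_0\le r\le M\xi$, let $K$ be a connected set of diameter at most
$Mr$, and let $U$ be its $r$-neighbourhood. Under any boundary condition, $U$
contains an open circuit surrounding $K$ with probability at least $c_M$. The same
holds for a dual circuit.
\end{lemma}

\begin{proof}
Let $H(R)$ be the event that the rectangle $R$ is crossed horizontally, and put
\[
\pi_m=\limsup_{\alpha\to\infty}\
\phi^0_{[0,\alpha m]\times[-m,2m]}\big(H([0,\alpha m]\times[0,m])\big)^{1/\alpha}.
\]
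The renormalization inequality of Duminil-Copin and Tassion \cite{dt} states that,
at the critical point,
\[
\pi_{3m}\le\lambda^C\,\pi_m^{\,3-9/\lambda}
\]
for all integers $\lambda\ge2$ and multiples $m$ of $9$. Their constant depends on
$q$ only through finite energy, the factor $q$ paid for joining two wired arcs, and
the $\phi^1$-probability of crossing a square, which is at least $1/2$ by
self-duality. It is therefore uniform for $4\le q\le5$.

Put $a_m=-\log\pi_m$ and iterate, with $\lambda=2^{j+2}$ at step $j\ge0$. This gives
$\liminf_j3^{-j}a_{3^jm}\ge c\,a_m-C$.

For a bound in the other direction, fix $k$ and a free box in which $0$ and $(k,0)$
are connected with probability at least $\frac12\phi^0(0\leftrightarrow(k,0))$.
Chaining translates of this event by FKG and letting $k\to\infty$ gives
$\limsup a_m/m\le1/\xi$. Hence $a_m\le C(1+m/\xi)$, and $\pi_m\ge c$ for $m\le\xi$.

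Now let $R=[0,10m]\times[-m,2m]$, wired on its left and right sides and free on the
others. Cutting a long strip into copies of $R$ shows that
$H([3m,7m]\times[0,m])$ has probability at least $\pi_m^{10}$ in $R$. Given this
event, each of the two end squares has a dual vertical crossing with probability at
least $c$, by self-duality. Conditioning on the outermost such crossings leaves a
free boundary. Therefore $\phi^0_R(H([3m,7m]\times[0,m]))\ge c$.

Gluing boundedly many such crossings by FKG, with $m$ a small multiple of $r$, gives
the circuit. The dual statement follows by self-duality.
\end{proof}

We record two consequences. Let $J$ be the number of distinct clusters of an annulus
of radii $r$ and $4^mr\le M\xi$ that cross it. Under any boundary condition,
\begin{equation}\label{tail}
\operatorname{Prob}(J\ge j)\le e^{-cmj}.
\end{equation}
For $m=1$, reveal the clusters of the inner boundary one at a time. Those already
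revealed leave a free boundary, so after each crossing cluster a dual path blocks all
others with probability at least $c$. For general $m$, apply this to $m$ concentric
annuli.

Next, couple any boundary condition on $B_r$ monotonically with the wired one, and
reveal the cluster of the boundary in the wired sample. If it misses $B_{r'}$, both
samples have a free boundary around $B_{r'}$ and can be made equal there. So for
$r\le M\xi$,
\begin{equation}\label{tv}
\text{two boundary conditions on $B_r$ give laws on $B_{r'}$ within }
C(r'/r)^c\text{ in total variation.}
\end{equation}

\subsection{Beyond the Correlation Length}

Let $a(z)=\phi^0(\Lambda_\ell\leftrightarrow z+\Lambda_\ell)$, with
$|z|_\infty\ge5\ell$. Chain $k$ translates of this event, joined by open circuits
from Lemma~\ref{rsw}. This gives $a(kz)\ge(c\,a(z))^k$. Since
$a(kz)\le e^{-k|z|_\infty/\xi+o(k)}$, we get $a(z)\le Ce^{-|z|_\infty/\xi}$, whence
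\begin{equation}\label{decay}
\phi^0(\Lambda_\ell\leftrightarrow\partial\Lambda_{m\ell})\le Ce^{-m/2}.
\end{equation}

Tile the plane with blocks $Q$ of side $\ell$, and let $K$ be a union of at most $n$
blocks. Reveal the edges at distance more than $m\ell$ from $K$, together with their
clusters. By (\ref{decay}), except with probability $C_ne^{-cm}$, this leaves a free
boundary at distance at least $m\ell/2$ from $K$. The coupling used for (\ref{tv})
then shows that the law on $K$ is within $C_ne^{-cm}$ of $\phi^0$. By Davydov's
inequality \cite{davydov}, if $Y$ depends on $K$ and $Y'$ on the distant edges,
\[
|\Cov(Y,Y')|\le C_ne^{-cm}\,\|Y\|_4\,\|Y'\|_4 .
\]

A joint cumulant $\kappa$ vanishes when its arguments split into two independent
groups. So if $Q_1,\dots,Q_n$ split into two groups at distance $m\ell$,
\[
|\kappa(X_{Q_1},\dots,X_{Q_n})|\le C_ne^{-cm}\,\|X_Q-\av{X_Q}\|_{4n}^n .
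\]
For fixed $Q_1$, at most $C_nm^{2n}$ choices have no wider gap, so the cumulants are
summable.

The same decay holds for $t\le0$ and in free boxes, because these measures are
dominated by $\phi^0$. We may therefore differentiate $\log Z$ term by term, pass to
infinite volume, and let $t\uparrow0$. Thus
\begin{equation}\label{series}
g_n=\ell^{-2}\sum_{Q_2,\dots,Q_n}\kappa(X_{Q_1},\dots,X_{Q_n}),\qquad
|g_n|\le C_n\,\ell^{-2}\,\|X_Q-\av{X_Q}\|_{4n}^n .
\end{equation}

\subsection{An Ordered Droplet}

Let $\Lambda$ be a square of side $k\ell$. By Lemma~\ref{rsw} and FKG, an open
circuit surrounds $\Lambda$ within distance $3\ell$ with probability at least $c^k$.
Inside the outermost such circuit the measure dominates $\phi^1$. So the conditional
mean of $X_\Lambda$ exceeds $\av{X_\Lambda}$ by at least $k^2\ell^2\Delta$. For even
$k$, Jensen's inequality and (\ref{jump}) give the lower bound in (\ref{mom}).

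All covariances of bonds are nonnegative, so for $k=2$ we have
$\operatorname{Var}X_\Lambda\le4\ell^2g_2$. Hence $g_2\ge c\xi$, and $f_2\ge c\xi$
by (\ref{fg}) once $q$ is close to $4$.

The lower bound in (\ref{mom}) also limits the range of (\ref{drop}). Suppose that
the cumulants $\kappa_j$ of $X_\Lambda$ were bounded by the area times an expression
of that form:
\begin{equation}\label{false}
|\kappa_j|\le k^2A^j\,\Gamma(3j/2)\,\xi^{3j/2},\qquad 2\le j\le k .
\end{equation}
The $k$th centred moment is at most
$k!\,z^{-k}\exp\big(\sum_{j=2}^k|\kappa_j|z^j/j!\big)$ for every $z>0$. Take $z$ to
be a small multiple of $\xi^{-3/2}k^{-1/2}$. The sum is then $O(k)$, so the moment
is at most $(C_Ak^{3/2}\xi^{3/2})^k$. This contradicts (\ref{mom}) for large $k$.
Thus, whatever $A$ is, (\ref{false}) fails for a value of $k$ that does not depend
on $q$.

\section{The Polarization below the Correlation Length}

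The polarization is the probability that two arms reach infinity. We show that two
arms which reach a distance $r$ go on to infinity with probability at least
$c(r/\xi)^{1-\epsilon}$.

\subsection{A Two-Colour Bond Representation}

We use the representation of \cite{gp,lis}. Put $\tau=+1$ where $h\equiv0,1$ modulo
$4$, and $\tau=-1$ elsewhere. Then $\nu=\tau(x)\tau(y)$. The weight of an edge $e$
is
\[
1_e+1_{e^*}+(\mathsf c-2)\,1_e1_{e^*},
\]
where $1_e$ indicates equal spins at the ends of $e$, and $e^*$ is the dual edge.
Choosing one of the three terms makes the edge \emph{pure black} (a bond on $e$),
\emph{pure white} (a bond on $e^*$) or \emph{double} (both). Summing over the spins
gives
\[
\mu_N\propto(\mathsf c-2)^{\#\text{double edges}}\
2^{\#\text{black clusters}+\#\text{white clusters}},
\]
with the sites outside $B_N$ wired in each colour. Given the bonds, the two wired
clusters have spin $+1$ and the others have independent fair signs. Hence
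\begin{equation}\label{arms}
\mathbb E_N[\nu]=\mu_N(x\text{ and }y\text{ belong to the wired clusters}).
\end{equation}

Order the states by pure white $<$ double $<$ pure black. Cluster numbers are
supermodular, so the FKG lattice condition holds. A boundary condition is a pair of
partitions, one for each colour. The measure increases when the black partition is
coarsened or the white one refined. Let $\mu^+_U$ and $\mu^-_U$ be the largest and
smallest measures on $U$. Each pure state has conditional probability at least $c$.
A pure path cannot be crossed by a path of the other colour, and the inside of a pure
black circuit has the law $\mu^+$.

\begin{lemma}\label{pure}
Lemma~\ref{rsw} holds in this model for pure black and for pure white circuits. For
$r\le M\xi$, changing the boundary condition on $B_{2r}$ changes the probability of
any event in $B_r$ by a bounded factor.
\end{lemma}

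\begin{proof}
By Lemma~\ref{rsw}, with probability at least $c$ the annuli between radii $2^jr$
and $2^{j+1}r$, $1\le j\le6$, contain circuits $\Gamma_j$ of $\omega^-$ that are open
for odd $j$ and dual for even $j$. The spin is constant on each of them. Reversing
one height step between $\Gamma_1$ and $\Gamma_3$ reverses their relative spin. So by
(b), with conditional probability at least $c$, we have both
$\tau(\Gamma_1)\ne\tau(\Gamma_3)$ and $\tau(\Gamma_4)\ne\tau(\Gamma_6)$.

In that case a pure white circuit separates the first pair and a pure black circuit
separates the second. The event on spins is local, so this has probability at least
$c$ under $\mu_N$ for large $N$. Conditioning on the outermost pure black circuit
gives
\[
\mu^+_{B_{128r}}(\text{a pure white circuit in $B_{16r}$ surrounds }B_{2r})\ge c .
\]
The colours can be exchanged. By FKG we may require such circuits, at a smaller
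scale, around a chain of overlapping discs covering $K$. The outer boundary of their
union is the required circuit.

For the second statement, the density on $B_r$ of any of the measures with respect
to $\mu^-_{B_{2r}}$ is increasing. Let $S$ be the event that all of $B_r$ is pure
black. A pure black circuit around $B_r$ shows that $\mu^-(S)\ge c\,\mu^+(S)$, so the
density is at most $1/c$. The all-white configuration shows in the same way that it
is at least $c$.
\end{proof}

\subsection{Separating Two Arms}

Let $\mathcal A(r,R)$ be the event that $B_r$ is joined to the outside of $B_R$ by a
black path and by a white path, called arms. For $r=0$ they start at $x$ and $y$. We
write $R=\infty$ for $R=N$, and $N$ is always large, depending on $q$. Put
$p(r,R)=\mu_N(\mathcal A(r,R))$. By (\ref{arms}), $p(0,\infty)\to P$.

Let $s(r,R)$ be the probability that the arms can be chosen so that, outside
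$B_{R/2}$, the black one lies in the cone $|\arg z|\le\pi/8$ and the white one in the
opposite cone. Let $\tilde s(r)$ be the corresponding probability for
$\mathcal A(r,\infty)$, with the constraint imposed inside $B_{2r}$.

We shall use the following \emph{gluing rule}. Let $U_1,U_2$ be disjoint
neighbourhoods of sets $K_1,K_2$ as in Lemma~\ref{rsw}. Suppose an event is
increasing in the edges of $U_1$ and decreasing in those of $U_2$. Then, at the cost
of a constant factor, we may also require a pure black circuit around $K_1$ in $U_1$
and a pure white circuit around $K_2$ in $U_2$. To see this, condition on the edges
outside $U_1$, apply FKG and Lemma~\ref{pure}, and repeat for $U_2$.

A black arm that meets $K_1$ is joined to its circuit. Taking for $K_1$ an arc across
the cone together with a segment of its axis, and for $K_2$ the opposite set, we
obtain at scales up to $M\xi$
\begin{equation}\label{ext}
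s(r,2R)\ge c_0\,s(r,R),\qquad \tilde s(r/2)\ge c_0\,\tilde s(r).
\end{equation}

The next lemma is a version of Kesten's separation of arms \cite{kesten}. The usual
proof does not apply, since our arms may cross each other and a path containing
double edges does not screen its two sides. We attach to a pure path instead.

\begin{lemma}\label{sep}
Fix $\delta>0$ and $M$. There is $C_\delta$ such that, for $\rho\le M\xi$ large
enough in terms of $\delta$ and $r\le\rho/2$,
\[
p(r,2\rho)\le C_\delta\,s(r,8\rho)+\delta\,p(r,\rho/2),\qquad
p(\rho/2,\infty)\le C_\delta\,\tilde s(\rho/8)+\delta\,p(2\rho,\infty).
\]
\end{lemma}

\begin{proof}
We prove the first inequality. The second has the same proof with inside and outside
exchanged.

\emph{Step 1: a pure path attached to $B_r$.} Let $D=B_\rho\setminus B_r$ and fix a
point $w$ on the outer circle. A \emph{shield} is a pure path in $D$ that separates
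$w$ from $B_r$ and is either a circuit or an arc with both ends on the outer circle.
Its \emph{far side} is the part of $D$ containing $w$.

Shields of different colours do not cross, so their far sides are nested. For two
shields of one colour, both far sides lie in the far side of a third. Hence, if there
is a shield, there is one, $\gamma$, with the largest far side. Like a lowest
crossing, it is determined by its own edges and those on its near side.

The shield $\gamma$ is joined to $B_r$ inside $D$ by a path of its own colour.
Otherwise a pure path of the other colour would separate it from $B_r$, and this
would be a shield with a larger far side. If $\gamma$ is a circuit,
$\mathcal A(r,2\rho)$ fails.

Apply Lemma~\ref{pure} in many concentric annuli around $w$. For some
$\eta=\eta(\delta)$, whatever the configuration in $B_{\rho/2}$, with probability at
least $1-\delta/2$ a pure circuit within distance $\rho/4$ of $w$ surrounds the disc
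of radius $\eta\rho$ about $w$. The far side of $\gamma$ then contains the part of
this disc that lies in $D$.

\emph{Step 2: a fence.} Suppose that $\gamma$ is such an arc, say black, and let $u$
be one of its ends. For $a\le\eta\rho/10$, let $K$ be the circle of radius $a$ about
$u$, with the quarter centred on the outward normal removed. Orient $K$ so that it
first enters $D$ where the outer circle borders the far side. Let $T$ be its
$a/10$-neighbourhood.

The arc $\gamma$ goes further than $2a$ from $u$, so it separates the two ends of
$T$. Let $U$ be the component of $T\setminus\gamma$ that contains the start of $K$.
It avoids the near side of $\gamma$.

Call $a$ \emph{good} if, when $T\setminus U$ is declared pure black, $T$ contains two
pure black circuits. The first surrounds $K$ within distance $a/100$. The second
surrounds the $a/20$-neighbourhood of $K$.

Given all edges outside $U$, the boundary condition of $U$ is wired in black along
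$\gamma$ and has no white connection through $\gamma$. It is therefore at least as
high as under $\mu_T^-$ conditioned on $T\setminus U$ being pure black. By
Lemma~\ref{pure}, $a$ is good with conditional probability at least $c$. The sets $T$
for dyadic values of $a$ are disjoint. So among a number of these values depending
only on $\delta$, one is good with probability at least $1-\delta/2$.

\emph{Step 3: gluing.} Steps 1 and 2 hold given the configuration in $B_{\rho/2}$.
Thus $\mathcal A(r,2\rho)$ occurs without a good $a$ with probability at most
$\delta\,p(r,\rho/2)$.

Suppose it occurs with a good $a$. The first circuit prolongs the black path from
$B_r$ to $\gamma$, within distance $a/100$ of $K$, up to a first point $z_1$ at radius
$\rho+a/2$. Stop the white arm at its first point $z_2$ at the same radius. The
second circuit and $\gamma$ keep the white arm out of the part of $U$ within $a/20$ of
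$K$. Hence each of the two paths avoids the disc of radius $a/25$ about the end of
the other.

Fix $a$, and fix $z_1,z_2$ up to $a/1000$. The number of choices depends only on
$\delta$. Apply the gluing rule with two thin disjoint corridors that start at
$z_1,z_2$, leave $B_{\rho+a/2}$ at once, and end along the axes of the two cones.
Each choice has probability at most $C_\delta\,s(r,8\rho)$.
\end{proof}

\subsection{The Two-Arm Bound}

We first show that, for a large constant $A_0$,
\begin{equation}\label{start}
p(A_0\xi,\infty)\ge1/2 .
\end{equation}
Let $\Lambda$ be a square inscribed in $B_{A_0\xi}$. By (\ref{decay}), with
probability at least $0.9$ no open cluster of $\omega^-$ with diameter half the side
of $\Lambda$ or more meets or surrounds $\Lambda$. The infinite dual cluster, whose
spin is $+1$, then crosses $\Lambda$ in both directions.

Let $Y=\pm1$ if dual paths of spin $\pm1$ cross $\Lambda$ in both directions, and
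$Y=0$ otherwise. Then $\mathbb E[Y]\ge0.8$. If the wired white cluster misses
$\Lambda$, the dual spins in $\Lambda$ are symmetric and $Y$ has conditional mean
zero. So this cluster meets $\Lambda$ with probability at least $3/4$ for large $N$.
By symmetry so does the black one, and (\ref{start}) follows.

\begin{lemma}\label{two}
There is $\epsilon\in(0,1/2)$ such that, for $r_0\le r\le\xi$ and any boundary
condition on $B_{2r}$, the event $\mathcal A(0,r)$ has probability at most
$CP\,(\xi/r)^{1-\epsilon}$.
\end{lemma}

\begin{proof}
Lemma~\ref{sep} gives $p(r,16\rho)\le C_\delta s(r,16\rho)+\delta p(r,\rho)$. Take
$\delta=c_0^4/2$ and use (\ref{ext}). The ratio $p/s$ at $16\rho$ is then at most
$C_\delta$ plus half its value at $\rho$. It is bounded at the first scales, where
$s\ge c$. Hence $p(r,\rho)\le Cs(r,\rho)$ for $2r\le\rho\le\xi$.

The second inequality of Lemma~\ref{sep}, with $\delta=1/4$, and (\ref{start}) give
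$\tilde s\ge c$ at scales of order $\xi$. The same induction, run inwards, gives
$p(\rho,\infty)\le C\tilde s(\rho)$ for $r_0\le\rho\le2\xi$.

By Lemma~\ref{pure}, the events defining $s(r,\rho/2)$ and $\tilde s(2\rho)$ are
independent up to a constant factor. Gluing them along the two cones yields
\begin{equation}\label{qm}
p(r,\rho)\,p(\rho,\infty)\le C\,p(r,\infty),\qquad \max(4r,r_0)\le\rho\le\xi .
\end{equation}

It remains to bound $p(r,\xi)$ from below. We use the roughness theorem of Aizenman
and Burchard \cite{ab}. Its hypothesis is that $j$ well separated rectangles of a
fixed shape are all traversed lengthwise with probability at most $C(1-c)^j$. Its
conclusion is that, for some $\epsilon>0$, with probability as close to $1$ as we
wish, every path of diameter at least $\xi$ in $B_{5\xi}$ needs at least
$c(\xi/r)^{1+\epsilon}$ discs of radius $r\ge r_0$ to cover it. The hypothesis holds
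for black paths, uniformly in $q$. Indeed each rectangle is blocked, with conditional
probability at least $c$, by a pure white circuit around its middle section.

With probability at least $c$ there is a pure black circuit in
$B_{3\xi}\setminus B_{2\xi}$ and a pure white one in $B_{5\xi}\setminus B_{4\xi}$. The
outer boundary of the black cluster of the first is then a black path with a white
path alongside. Cover $B_{5\xi}$ by $C(\xi/r)^2$ discs of radius $r$. Each disc met by
this boundary has two arms to distance $\xi$, which by Lemma~\ref{pure} has
probability at most $Cp(r,\xi)$. Comparing the expected numbers of discs gives
$p(r,\xi)\ge c(r/\xi)^{1-\epsilon}$.

Using (\ref{qm}) twice, and $p(\xi/4,\infty)\ge c$, we get
$p(0,\infty)\ge c\,p(0,r)(r/\xi)^{1-\epsilon}$. Let $N\to\infty$, and change the
boundary condition by Lemma~\ref{pure}.
\end{proof}

\section{From the Polarization to the Energy. Influence of a Boundary}

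Following \cite{dm}, we measure the influence of a boundary at distance $r$ by
\[
\Delta(r)=\phi^1_{B_r}(\omega_e)-\phi^0_{B_r}(\omega_e).
\]
We bound it first with a loss $\theta^{-2}\asymp(\log\xi)^2$, and then remove the
loss.

\subsection{A Rough Bound}

Let $G$ be the indicator of an open circuit in $B_{2r}\setminus B_r$ minus that of a
dual one. It is increasing. Conditioning on the outermost circuits and using
Lemma~\ref{rsw}, we get $\Cov(\omega_e,G)\ge c\,\Delta(2r)$.

Let $A$ be the increasing event that the open cluster of $x$ surrounds $y$. The edge
$e$ is pivotal for $A$ when the other three sides of the face $y$ are open and all
other edges at its four vertices are closed. By finite energy and monotonicity,
$\phi^0(A\,|\,\omega_e=1)-\phi^0(A\,|\,\omega_e=0)\ge c$. The FKG inequality given
$\omega_e$ then yields
\[
\Cov(1_A,G)\ge c\,\Cov(\omega_e,G)\ge c\,\Delta(2r).
\]

By (b) and (c), $\mathbb E[\nu\,|\,\omega^-]=\tanh\theta\,(1-2\cdot1_A)$. Hence
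\[
2\tanh\theta\,\Cov(1_A,G)=-\mathbb E[\nu\,\bar G],\qquad
\bar G=\mathbb E[G(\omega^-)\,|\,h]-\av G .
\]
The rule defining $\omega^-$ is local, so $\bar G$ depends only on spins outside
$B_{r/2}$. Unless $\mathcal A(0,r/2)$ occurs, the black cluster of $x$ or the white
cluster of $y$ lies inside $B_{r/2}$. Flipping its spin reverses $\nu$ and leaves
$\bar G$ unchanged. Since $|\bar G|\le2$, Lemma~\ref{two} and (\ref{jump}) give
\begin{equation}\label{rough}
b(r):=\frac{\Delta(r)}{\Delta\,(\xi/r)^{1-\epsilon}}\le C\,\theta^{-2},
\qquad r\le\xi .
\end{equation}

\subsection{The Flat Boundary}

By (\ref{pm}), a flat boundary at distance $r$ gives $\omega^+$ and $\omega^-$ bond
densities that differ by only $\theta$ times a two-arm probability. We show that when
$r$ is close to $\xi$ on a logarithmic scale, this boundary nevertheless acts as a
wired one for $\omega^+$ and as a free one for $\omega^-$. The reason is the drift of
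the height, which is also the mechanism in \cite{rs,dal}.

For a site $z$, let $\mathcal N(z)$ be the number of closed interfaces of $\omega^+$
that surround it. Let $W_z$ be the event that the boundary cluster which contains or
surrounds $z$ is a dual one. By (b) and (c),
\[
\mathbb E_r[h(z)]=\mathbb P_r(W_z)+\tanh\theta\ \mathbb E_r[\mathcal N(z)],\qquad
\mathbb E[h(z)]=\tanh\theta\ \mathbb E[\mathcal N(z)] .
\]
Sum over $z=x,y$ and use (\ref{sym}):
\begin{equation}\label{drift}
\mathbb P_r(W_x)+\mathbb P_r(W_y)=\tanh\theta\sum_{z=x,y}
\big(\mathbb E[\mathcal N(z)]-\mathbb E_r[\mathcal N(z)]\big).
\end{equation}

Let $\mathcal N_j$ count the interfaces around $z$ whose largest distance from $z$
lies in $[2^j,2^{j+1})$. There are three ranges of $j$.
\begin{itemize}
\item For $2^j\le\xi$, each such interface crosses one of boundedly many annuli of
size comparable to $2^j$. So $\mathbb E[\mathcal N_j^2]\le C$ by (\ref{tail}).
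\item For $2^j>\xi$, use $C(2^j/\xi)^2$ annuli of size $\xi$ instead. By
(\ref{decay}) for the dual of $\phi^1$, the probability that $\mathcal N_j\ne0$ is at
most $Ce^{-c2^j/\xi}$. By Cauchy--Schwarz these terms have a bounded total mean.
\item For $2^j\le r/8$, the coupling of (\ref{tv}) and Cauchy--Schwarz give
$\mathbb E[\mathcal N_j]-\mathbb E_r[\mathcal N_j]\le C(2^j/r)^c$. That coupling
applies to $\omega^+$ because, by (a), its law lies between the free and wired ones.
\end{itemize}
With $L_r=1+\log(\xi/r)$, the right side of (\ref{drift}) is therefore at most
$C\theta L_r$.

If a dual boundary cluster reaches $B_{r/4}$ and there is a dual circuit in
$B_{r/2}\setminus B_{r/4}$, then $W_x$ occurs. By FKG and Lemma~\ref{rsw}, a dual
boundary cluster thus reaches $B_{r/4}$ with probability at most $C\theta L_r$.

Reveal the dual boundary clusters outside $B_{r/4}$. If none reaches that disc, $e$
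lies in a wired subdomain of $B_r$, and its conditional mean is at least
$\phi^1_{B_r}(\omega_e)$. In every case it is at least $\phi^0_{B_{r/4}}(\omega_e)$.
Hence
\[
\mathbb E_r[\omega_e^+]\ge\phi^1_{B_r}(\omega_e)-C\theta L_r\,\Delta(r/4),\qquad
\mathbb E_r[\omega_e^-]\le\phi^0_{B_r}(\omega_e)+C\theta L_r\,\Delta(r/4),
\]
the second inequality by exchanging the roles of open and dual bonds.

By (\ref{pm}), (\ref{arms}) and Lemma~\ref{two}, the two left sides differ by at most
$C\theta P(\xi/r)^{1-\epsilon}$. Since $\theta P\asymp\Delta$,
\[
b(r)\le C+C\theta L_r\,b(r/4).
\]
Apply this twice and insert (\ref{rough}). The two factors $\theta$ cancel the loss,
leaving $b(r)\le CL_r^2$. With $\epsilon'=\epsilon/2$ we conclude that
\begin{equation}\label{sharp}
\Delta(r)\le C\,\Delta\,(\xi/r)^{1-\epsilon'},\qquad 1\le r\le\xi .
\end{equation}
For bounded $r$ this is trivial, by (\ref{jump}).

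\section{The Cumulants}

Boxes are not independent given the configuration outside them, because they interact
through connectivities. We show that this interaction costs only a constant per box.

\begin{lemma}\label{multi}
Let $e_1,\dots,e_k$, $k\ge2$, be edges of a block $Q$, and let $d_i$ be the distance
from $e_i$ to the nearest other one. Then
\[
\Big|\Big\langle\prod_i(\omega_{e_i}-\av{\omega_{e_i}})\Big\rangle\Big|
\le\prod_iC\,\Delta\,\Big(\frac{\xi}{1+d_i}\Big)^{1-\epsilon'}.
\]
\end{lemma}

\begin{proof}
Fix a large $m$, chosen below, and put $r_i=4^{-m-1}d_i$. If $r_i<r_0$, we bound the
corresponding factor by $1$, which suffices by (\ref{jump}). Around each remaining
edge take the disc of radius $r_i$ and the annulus of radii $r_i$ and $d_i/4$. These
regions are disjoint. Condition on all edges outside the small discs.

Let $J_i$ be the number of clusters of the $i$th annulus that cross it. Let $\zeta_i$
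be their partition according to connections within distance $d_i/4$ of $e_i$. Let
$\psi_i$ be the random-cluster measure on the $i$th disc, with the boundary condition
induced by its annulus alone. The conditional law of the discs is the product of the
$\psi_i$ times a density $W(\zeta_1,\zeta_2,\dots)$. The remaining connections change
the cluster count by between $0$ and $\sum J_i$, so $W\le q^{\sum J_i}$.

Consider one disc and drop the index. Put
$a(\zeta)=\psi[(\omega_e-\av{\omega_e})1_\zeta]$. We claim that
\begin{equation}\label{l1}
\sum_\zeta|a(\zeta)|\le C(1+J^2)\,\Delta(r).
\end{equation}
Let $S$ be the sign of $a(\zeta)$. The means $\psi(\omega_e)$ and $\av{\omega_e}$ both
lie between the free and wired values on the disc. So the left side of (\ref{l1}) is
at most $\Cov_\psi(\omega_e,S)+\Delta(r)$.

Let $H_{jj'}$ be the indicator that crossing clusters $j$ and $j'$ are connected. The
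function $2\sum_{j<j'}H_{jj'}-S$ is increasing, so FKG gives, as in \cite{newman},
\[
\Cov_\psi(\omega_e,S)\le2\sum_{j<j'}\Cov_\psi(\omega_e,H_{jj'}).
\]
Wiring $j$ to $j'$ tilts $\psi$ by $1+(q-1)H_{jj'}$. This raises the mean of
$\omega_e$ by at least $(1-1/q)\Cov_\psi(\omega_e,H_{jj'})$, and by at most
$\Delta(r)$. The claim follows.

The conditional expectation of the product is $\sum W\prod_ia_i(\zeta_i)$. By
(\ref{l1}), its modulus is at most $\prod_iC(1+J_i^2)\,q^{J_i}\Delta(r_i)$. The bound
(\ref{tail}) holds in each annulus given all the others. We choose $m$ so large that
$(1+J^2)q^J$ has bounded conditional mean, and apply (\ref{sharp}).
\end{proof}

We sum the lemma over $e_1,\dots,e_k\in Q$ in the manner usual for Coulomb gases
\cite{gunson}. Draw an arrow from each $i$ to its nearest neighbour, breaking ties by
a fixed order on pairs. Each component of this graph is a cycle of length two with
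trees attached. Summing over a leaf gives a factor $C\xi^{1+\epsilon'}$. Summing over
a cycle gives
\[
\sum_{e,e'\in Q}(1+|e-e'|)^{-2+2\epsilon'}\le C\,\xi^{2+2\epsilon'}.
\]
This is the one place where $\epsilon'>0$ is needed. There are at most $k^k$ graphs,
so for even $k$
\begin{equation}
\|X_Q-\av{X_Q}\|_k\le C_k\,\Delta\,\xi^2\le C_k\,\xi^{3/2}.
\end{equation}
Adding $k^2$ blocks gives the upper bound in (\ref{mom}). By (\ref{series}),
$|g_n|\le C_n\xi^{3n/2-2}$, and (\ref{fg}) gives the upper bounds in (\ref{main}).
Together with Section 3.3, this proves the theorem.

\section{Summary and Conclusions}

We have shown that the specific heat of either pure phase at the Potts transition is
comparable to the correlation length as $q\to4$. No cumulant diverges faster than
$\xi^{3n/2-2}$. The main step is (\ref{sharp}), which says that the latent heat
controls the influence of a boundary at every distance below $\xi$. The relation
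$f_2\propto\xi$, postulated in \cite{mm}, is thus established up to constants, and
the ratios $f_n/f_2^{3n/2-2}$ stay bounded.

The dependence on $n$ in (\ref{drop}) has a different status. By Section 3.3, it
cannot bound the cumulants in finite boxes at all orders, and it fails at an order
that stays bounded as $q\to4$. Its agreement with simulations up to $n=8$ is
compatible with this.

Three questions are left open. (i) For $n\ge3$ we have only an upper bound on the
bulk cumulant $f_n$. A matching lower bound would require control of its sign.
(ii) We have not proved that the ratios $f_n/\xi^{3n/2-2}$ converge, even for $n=2$.
Their limits should be the amplitudes of the field theory of \cite{dc}. (iii) The
order at which (\ref{drop}) ceases to be a good approximation is not determined by
our constants.

\end{document}
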